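\documentclass[reqno]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\E}{\mathrm{e}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dom}{dom}

\numberwithin{equation}{section}

\begin{document}

\title[A Short Proof of a Dispersion Estimate]{A Short Proof of the Dispersion Estimate for the Discrete Laguerre Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Kostenko and Teschl proved that the evolution group of the discrete Laguerre operator has norm $(1+t^2)^{-1/2}$ as a map from $\ell^1$ to $\ell^\infty$. We give a short proof which needs neither a formula for the full kernel nor any theory of special functions. The columns of the kernel come from polynomials orthonormal for a geometric weight, and the estimate follows by removing one lattice point and applying Pythagoras' theorem.
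\end{abstract}

\maketitle

\section{Introduction}

Consider the Schr\"odinger equation on the discrete half-line
\begin{equation}\label{eq:schr}
\I\dot\psi(t,n)=H_0\psi(t,n),\qquad (t,n)\in\R\times\N_0,
\end{equation}
where $H_0$ is the discrete Laguerre operator, given in $\ell^2(\N_0)$ by the Jacobi matrix
\begin{equation}\label{eq:H0}
H_0=\begin{pmatrix}
1&1&0&\cdots\\
1&3&2&\cdots\\
0&2&5&\cdots\\
\vdots&\vdots&\vdots&\ddots
\end{pmatrix}
\end{equation}
with diagonal entries $2n+1$ and off-diagonal entries $n+1$, $n\in\N_0$.

Interest in \eqref{eq:schr} comes from noncommutative field theory, where the time decay of its solutions enters the stability analysis of solitons \cite{cfw,ks}. Krueger and Soffer \cite{ks} obtained decay of order $t^{-1}$ between polynomially weighted spaces. Kostenko and Teschl then removed the weights and found the exact norm \cite[Theorem 1.1]{kt}. The aim of this note is a simpler proof of their result.

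\begin{theorem}[Kostenko--Teschl]\label{thm:decay}
For every $t\in\R$,
\begin{equation}\label{eq:decay}
\|\E^{-\I tH_0}\|_{\ell^1\to\ell^\infty}=\frac{1}{\sqrt{1+t^2}}.
\end{equation}
\end{theorem}

The earlier proofs known to us have two stages. First, the kernel of $\E^{-\I tH_0}$ is expressed through Jacobi polynomials. In \cite{kt} this is done with the spectral measure of $H_0$, Stone's formula, a tabulated Laplace transform and a hypergeometric identity. It reduces the theorem to the inequality
\begin{equation}\label{eq:jacobi}
\Big(\frac{1-x}{2}\Big)^{(m-n)/2}\big|P_n^{(m-n,0)}(x)\big|\le1,\qquad x\in[-1,1],\quad n\le m.
\end{equation}
Second, \eqref{eq:jacobi} has to be proved. In \cite{kt} it is taken from Haagerup and Schlichtkrull \cite{hs}, who estimate a contour integral. It also follows from the unitarity of Wigner's $d$-matrices for $\mathrm{SU}(2)$ (see \cite{kt} and \cite[Section 4]{kkt}), or from Szeg\H{o}'s theorem on monotone weights \cite[Theorem 7.2]{sz}. Koornwinder, Kostenko and Teschl \cite{kkt} carried this scheme over to the generalized Laguerre operators $H_\alpha$. Recently Li \cite{li} proved their conjectured extension of \eqref{eq:jacobi} to all nonnegative real parameters, by combining the contour estimate with a Sturm--Sonin analysis.

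Our proof avoids both stages. We compute only the first column of the kernel, which is a geometric sequence. Since $H_0$ is tridiagonal with entries linear in $n$, the $m$th column is the same sequence times a polynomial of degree at most $m$. By unitarity these polynomials are orthonormal for a geometric weight. An orthogonal polynomial has the least norm among those with the same leading term, and a single comparison polynomial then gives the sharp bound.

Several ingredients are known. The first column is a standard $\mathrm{SU}(1,1)$ coherent state \cite{per}. The polynomials are Meixner polynomials, and their orthogonality was linked to the unitarity of the evolution in \cite[Remark 3.2]{kkt}, as a consequence of the kernel formula. Moving the zeros of an extremal polynomial is a device going back to Fej\'er \cite{fe}. The step which we have not seen elsewhere is Lemma \ref{lem:weight}, with its proof by removal of a lattice point. It is a discrete relative of Szeg\H{o}'s theorem quoted above, which suggested it.

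The next section proves Theorem \ref{thm:decay} from two lemmas, using only the self-adjointness of $H_0$ and the basic properties of its unitary group. Two complements, not needed for the theorem, follow. Remark \ref{rem:alpha} shows that the same argument gives Li's decay estimate for $H_\alpha$, $\alpha\ge0$, and Lemma \ref{lem:kernel} recovers the kernel formula of \cite{kt}.

\section{Proof of the main result}

For a sequence $u=\{u_n\}_{n\ge0}$ put
\[
(\tau u)_n=nu_{n-1}+(2n+1)u_n+(n+1)u_{n+1},\qquad n\in\N_0,
\]
where the first term is absent for $n=0$. As in \cite{kt}, $H_0$ is the restriction of $\tau$ to $\dom(H_0)=\{u\in\ell^2:\tau u\in\ell^2\}$. It is self-adjoint by Carleman's criterion, which says that a Jacobi operator on its maximal domain is self-adjoint if the reciprocals of its positive off-diagonal entries have a divergent sum \cite[(2.165)]{te}. Let $\{\delta_m\}_{m\ge0}$ be the standard basis and write $\E^{-\I tH_0}(n,m)=(\E^{-\I tH_0}\delta_m)_n$. As for any matrix,
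\begin{equation}\label{eq:sup}
\|\E^{-\I tH_0}\|_{\ell^1\to\ell^\infty}=\sup_{n,m\in\N_0}\big|\E^{-\I tH_0}(n,m)\big|.
\end{equation}

We first determine the shape of the columns.

\begin{lemma}\label{lem:columns}
Let $t\ne0$ and $z=-\I t/(1+\I t)$. There are polynomials $p_m$ of degree at most $m$, depending on $t$, such that $p_0=1/(1+\I t)$ and
\begin{equation}\label{eq:columns}
\E^{-\I tH_0}(n,m)=z^np_m(n),\qquad n,m\in\N_0.
\end{equation}
\end{lemma}

\begin{proof}
As a function of $t\in\R$, the number $z$ satisfies $|z|<1$, $1+z=1/(1+\I t)$ and $\I\dot z=(1+z)^2$. Hence $\psi(t)=\{(1+z)z^n\}_{n\ge0}$ is a smooth $\ell^2$-valued function with $\psi(0)=\delta_0$, and
\[
\I\dot\psi_n=(1+z)^2\big(nz^{n-1}+(n+1)z^n\big)=(\tau\psi)_n.
\]
Thus $\psi(t)\in\dom(H_0)$ solves \eqref{eq:schr}, so $\psi(t)=\E^{-\I tH_0}\delta_0$. This is the case $m=0$.

Now apply $\E^{-\I tH_0}$, which commutes with $H_0$, to the identity
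\[
(m+1)\delta_{m+1}=(H_0-2m-1)\delta_m-m\delta_{m-1}.
\]
If \eqref{eq:columns} holds up to the index $m$, it follows that it holds for $m+1$ with
\begin{equation}\label{eq:rec}
\begin{split}
(m+1)p_{m+1}(x)={}&z^{-1}x\,p_m(x-1)+2(x-m)p_m(x)\\
&+z(x+1)p_m(x+1)-mp_{m-1}(x),
\end{split}
\end{equation}
where $p_{-1}=0$. The right-hand side has degree at most $m+1$.
\end{proof}

For $0<q<1$ we equip the complex polynomials with the inner product $\langle f,g\rangle_q=\sum_{k\ge0}q^k\overline{f(k)}g(k)$ and the corresponding norm $\|\cdot\|_q$.

\begin{lemma}\label{lem:weight}
If a nonzero polynomial $p$ is orthogonal to all polynomials of smaller degree, then
\[
q^n|p(n)|^2\le(1-q)\|p\|_q^2,\qquad n\in\N_0.
\]
\end{lemma}

\begin{proof}
Fix $n$ and collapse the interval $[n,n+1]$ to a point by the map
\[
\phi(x)=\begin{cases}x,&x\le n,\\ n,&n\le x\le n+1,\\ x-1,&x\ge n+1.\end{cases}
\]
This map does not increase distances, sends $\N_0\setminus\{n\}$ bijectively onto $\N_0$, and satisfies $\phi(x)\ge x-1$. Factor $p$ and move its zeros by $\phi$:
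\[
p(x)=c\prod_j(x-x_j),\qquad \tilde p(x)=c\prod_j\big(x-\phi(\re x_j)\big).
\]
Since $|\phi(k)-\phi(\re x_j)|\le|k-x_j|$, we have $|\tilde p(\phi(k))|\le|p(k)|$ for all $k\in\N_0$. The leading terms of $\tilde p$ and $p$ agree, so $\tilde p-p$ is orthogonal to $p$. By Pythagoras' theorem,
\[
\|p\|_q^2\le\|\tilde p\|_q^2=\sum_{k\ne n}q^{\phi(k)}\big|\tilde p(\phi(k))\big|^2
\le\sum_{k\ne n}q^{k-1}|p(k)|^2=\frac{\|p\|_q^2-q^n|p(n)|^2}{q}.
\]
Rearranging gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:decay}]
The case $t=0$ is trivial. Let $t\ne0$ and $q=|z|^2=t^2/(1+t^2)$. The columns of the unitary operator $\E^{-\I tH_0}$ are orthonormal, so by \eqref{eq:columns} the $p_m$ are orthonormal for $\langle\cdot,\cdot\rangle_q$. In particular, $p_0,\dots,p_{m-1}$ are linearly independent and therefore span the polynomials of degree less than $m$. Hence Lemma \ref{lem:weight} applies to $p_m$ and gives
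\[
\big|\E^{-\I tH_0}(n,m)\big|^2=q^n|p_m(n)|^2\le1-q=\frac1{1+t^2}.
\]
Equality holds for $n=m=0$, because $p_0=1/(1+\I t)$. Now \eqref{eq:decay} follows from \eqref{eq:sup}.
\end{proof}

\begin{remark}\label{rem:alpha}
For real $\alpha\ge0$ let $H_\alpha$ be the Jacobi operator with diagonal entries $2n+1+\alpha$ and off-diagonal entries $\sqrt{(n+1)(n+1+\alpha)}$. It is again self-adjoint by Carleman's criterion. The estimate
\begin{equation}\label{eq:alpha}
\|\E^{-\I tH_\alpha}\|_{\ell^1\to\ell^\infty}\le\frac1{\sqrt{1+t^2}},\qquad t\in\R,
\end{equation}
is due to \cite{kkt} for integer $\alpha$ and to Li \cite[Theorem 1.3(ii)]{li} in general. It also follows from the argument above.

Indeed, put $\sigma_n=\binom{n+\alpha}{n}^{1/2}$. If $u_n=\sigma_nv_n$, then
\[
(H_\alpha u)_n=\sigma_n\big(nv_{n-1}+(2n+1+\alpha)v_n+(n+1+\alpha)v_{n+1}\big).
\]
For $\psi_n=\sigma_n(1+z)^{1+\alpha}z^n$ (principal branch) we get
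\[
\I\dot\psi_n=\sigma_n(1+z)^{2+\alpha}\big(nz^{n-1}+(n+1+\alpha)z^n\big)=(H_\alpha\psi)_n.
\]
For $t\neq0$ the induction in Lemma \ref{lem:columns} now gives $\E^{-\I tH_\alpha}(n,m)=\sigma_nz^np_m(n)$ with $\deg p_m\le m$. These polynomials are orthonormal for the weight $w_k=\sigma_k^2q^k$, which satisfies $w_k/w_{k-1}=q(k+\alpha)/k\ge q$. Hence $w_{\phi(k)}\le q^{-1}w_k$, and this is the only inequality for the weight used in the proof of Lemma \ref{lem:weight}. We conclude that $w_n|p_m(n)|^2\le1-q$, which is \eqref{eq:alpha}. We do not recover Li's Jacobi inequality in its full generality, nor the results of \cite{li} for $\alpha<0$.
\end{remark}

Although the full kernel was not needed, it can be read off from Lemma \ref{lem:columns}.

\begin{lemma}\label{lem:kernel}
For $t\ne0$ and $n,m\in\N_0$,
\begin{equation}\label{eq:kernel}
\E^{-\I tH_0}(n,m)=\frac{z^{n+m}}{1+\I t}\sum_{k=0}^{\min(n,m)}\binom nk\binom mk\Big(-\frac1{t^2}\Big)^k.
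\end{equation}
\end{lemma}

\begin{proof}
Let $M(n,m)=(1+z)^{-1}z^{-n-m}\E^{-\I tH_0}(n,m)$. Since $H_0$ is real and self-adjoint, $M$ is symmetric. Newton's interpolation formula reads
\[
M(n,m)=\sum_{j,k}c_{jk}\binom nj\binom mk,\qquad c_{jk}=(\Delta_1^j\Delta_2^kM)(0,0),
\]
where $\Delta_1$, $\Delta_2$ are the forward differences in the two variables. By Lemma \ref{lem:columns}, $(\Delta_2^kM)(n,0)$ is a polynomial in $n$ of degree at most $k$. Its coefficient of $n^k$ is $(1+z)^{-1}z^{-k}a_k$, where $a_k$ is the coefficient of $x^k$ in $p_k$. Thus $c_{jk}=0$ for $j>k$, and by symmetry for all $j\ne k$. Moreover, $a_0=1+z$, and \eqref{eq:rec} gives $(k+1)a_{k+1}=z^{-1}(1+z)^2a_k$. Therefore
\[
c_{kk}=\frac{k!\,a_k}{(1+z)z^k}=\Big(\frac{1+z}{z}\Big)^{2k}=\Big(-\frac1{t^2}\Big)^k.\qedhere
\]
\end{proof}

\begin{remark}
For $n\le m$ one has \cite[(4.3.2)]{sz}
\[
P_n^{(m-n,0)}(x)=\sum_{k=0}^n\binom nk\binom mk\Big(\frac{x-1}2\Big)^{n-k}\Big(\frac{x+1}2\Big)^k.
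\]
Inserting $x=(1-t^2)/(1+t^2)$ turns \eqref{eq:kernel} into the formula of \cite[Theorem 1.2]{kt},
\[
\E^{-\I tH_0}(n,m)=\frac1{1+\I t}\Big(\frac{\I+t}{\I-t}\Big)^n\Big(\frac t{\I-t}\Big)^{m-n}P_n^{(m-n,0)}\Big(\frac{1-t^2}{1+t^2}\Big).
\]
The inequality \eqref{eq:jacobi} is thus a consequence of Theorem \ref{thm:decay}.
\end{remark}

\end{document}
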